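\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\K{\mathcal K}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\U{\mathcal U}
\def\NN{\mathcal N}
\def\hZ{{}^*\mathbb Z}
\def\hN{{}^*\mathbb N}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\va{\varphi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The $C^*$-algebra of the Heisenberg group and the algebras of operator fields with the same dual}
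\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the almost homomorphisms which define the $C^*$-algebra of the Heisenberg group $H_n$, $n\geq1$, are characterised by two indices and a Weyl law. This answers a question of Ludwig and Turowska. We also classify all their algebras $D_\tau$ which have the dual space of $H_n$.
\end{abstract}

\section{Introduction and notation}

Let $H_n$ denote the $(2n+1)$-dimensional Heisenberg group and $X=\R^{2n}$ its space of characters. Write $\F_n$ for the $C^*$-algebra of bounded fields $(F(\la))_{\la\in\R}$ such that $F(0)\in C_0(X)$ and such that on $\R^*=\R\setminus\{0\}$ the field is norm continuous, has values in the compact operators $\K$, and tends to $0$ as $|\la|\to\infty$. An \emph{almost homomorphism} is a map $\tau:C_0(X)\to\F_n$, $h\mapsto(\tau_\la(h))_\la$, with $\tau_0(h)=h$, which is asymptotically linear, multiplicative and $*$-preserving as $\la\to0$. It defines an extension
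$$D_\tau=\{F\in\F_n:\ \lim_{\la\to0}\|F(\la)-\tau_\la(F(0))\|=0\}$$
with ideal $C_0(\R^*,\K)$ and quotient $C_0(X)$. Ludwig and Turowska \cite[Theorem 2.16]{LT} proved that $C^*(H_n)\simeq D_\nu$ for a map $\nu$ built from coherent states. They asked which $\tau$ have the \emph{Heisenberg property} $D_\tau\simeq C^*(H_n)$. Call $\tau$ \emph{faithful} if $\lim_{\la\to0}\|\tau_\la(h)\|=\|h\|$ for all $h$. This says that the dual $\R^*\cup X$ of $D_\tau$ has the topology of $\widehat{H_n}$, and it is known not to be sufficient (\cite{De}, \cite[Remark 2.21, Example 2.23]{LT}).

We answer the question for every $n$ and with no assumption on $\tau$. Applying $\tau_\la$ to the Bott projection gives two integers $\ind_+\tau$ and $\ind_-\tau$, one for each sign of $\la$. By Theorem~\ref{main}, $\tau$ has the Heisenberg property if and only if
$$\ind_+\tau=\pm1,\qquad \ind_-\tau=(-1)^n\ind_+\tau,$$
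and there are a homeomorphism $\gamma$ of $\R$ fixing $0$ and an infinite non-atomic Radon measure $\mu$ with support $X$ such that
$$\lim_{\la\to0}|\gamma(\la)|^n\,\#\{\text{eigenvalues of $\tau_\la(h)$ greater than $s$}\}=\mu\{h>s\}$$
whenever $0\le h\in C_c(X)$, $s>0$ and $\mu\{h=s\}=0$. The second condition is essential: there is a continuum of non-isomorphic algebras $D_\tau$ with the dual space and the indices of $C^*(H_n)$.

We deduce this from a classification of all $D_\tau$ with $\tau$ faithful, in which no Weyl law is assumed (Theorem~\ref{class}). Two of them, $D_\tau$ and $D_{\tau'}$, are isomorphic exactly when, after a change of variables in $X$ and in $\la$, the unitary orbits of $\tau_\la(h)$ and $\tau'_\la(h)$ approach each other for each single self-adjoint matrix function $h$ on $X\cup\{\infty\}$. Scalar functions together with the indices suffice if and only if $n=1$. We also determine the homeomorphisms of $X$ which lift to automorphisms of $C^*(H_n)$.

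The description in \cite{LT} has been extended to nilpotent groups of small dimension \cite{LR}, to two-step groups \cite{GL} and, with abstract completely positive liftings in place of $\nu$, to all simply connected nilpotent groups \cite{BBL}. These papers produce maps which describe a given group algebra. They do not decide which other maps give an isomorphic algebra. The rigidity theorems of \cite{BB1,BB2} compare $C^*(H_n)$ with $C^*$-algebras of other groups. For the $K$-theory of the Heisenberg extension see \cite{V,ENN}. We do not treat the analogous question for the thread-like groups of dimension at least $4$, nor do we classify the $D_\tau$ with $\tau$ not faithful.

Section~\ref{ultra} contains the results on matrices that we need. The scheme of splitting off point evaluations, applying a stable uniqueness theorem and joining unitaries by a homotopy lemma comes from the classification of maps into simple $C^*$-algebras; see \cite{GoL,Li2,Li3,M}. The use of $KK$-theory with coefficients in an ideal of small elements of an ultraproduct follows Schafhauser \cite{S}. The theorems on matrix algebras in \cite[Section 2]{Li3} require a lower bound for the normalised trace of small balls. A faithful $\tau$ need not satisfy such a bound, since its ranks may grow at different rates in different parts of $X$. We therefore work with a chain of ideals, one for each rate. The continuous parameter $\la$ is handled by Proposition~\ref{homotopy}, where an almost commuting unitary is cut into small blocks which are contracted one after another.

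Our notation is as follows. We identify $X\cup\{\infty\}$ with the unit sphere $Y\subset\R^{2n+1}$, and $\T\subset\R^2$ is the unit circle. The coordinates of $\R^d$ are $z_1,\dots,z_d$, distances are taken in the maximum norm, and $E^r$ is the closed $r$-neighbourhood of $E$. Evaluation at $z$ is $\ev_z$. The group of unitaries in $1+\K$ is $\U$. Results of \cite{LT} are numbered as in the arXiv version.

\bigskip
\noindent{\bf Keywords.} Heisenberg group, operator field, almost homomorphism, Weyl law, Bott index.

\bigskip
\noindent{\bf 2020 Mathematics Subject Classification:} 22D25, 46L35, 46L80.

\section{Representations in ultraproducts of matrix algebras}\label{ultra}

\subsection{Ranks and ideals}

Fix a free ultrafilter $\omega$ on $\N$; ``almost all $k$'' refers to $\omega$. Let $\hZ$ be the ultrapower of $\Z$, a totally ordered ring, and let $\hN$ be its non-negative part. For $c\ge1$ write $a\ll c$ if $m|a|<c$ for all $m\in\N$. These $a$ form a subgroup $o(c)$, the group $\hZ/o(c)$ is torsion free, and $o(1)=0$. We call $c$ \emph{infinite} if $1\ll c$.

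For $N=(N_k)\in\hN$ let $\M_N$ be the norm ultraproduct of the algebras $M_{N_k}(\C)$. Projections in $\M_N$ are represented by sequences of projections and have a rank in $\hN$. For any $x$, we write $\rk x\le a$ if $x$ has a representative with $\rk x_k\le a_k$. Let $I(c)$ be the closure of the ideal of those $x$ with $\rk x\le a$ for some $a\ll c$. Thus $I(1)=0$. If $s_j$ denotes the $j$-th largest singular value, then
\begin{equation}\label{ideal}
x\in I(c)\iff\text{for each $m\geq1$, }\ s_{\lceil c_k/m\rceil}(x_k)\le 1/m\ \text{ for almost all $k$}.
\end{equation}
By polar decomposition of matrices, unitaries of $\M_N/I(c)$ lift to unitaries.

We have $K_1(\M_N)=0$, and the rank identifies $K_0(\M_N)$ with $O(N)=\bigcup_{m\in\N}[-mN,mN]$. The ideal $I(c)$ is the closure of the directed union of the corners $p\M_Np\simeq\M_{\rk p}$ with $\rk p\ll c$. For $c'\le c$ the six-term sequence therefore gives
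\begin{equation}\label{K}
\begin{gathered}
K_1(I(c)/I(c'))=0,\\
K_0(I(c)/I(c'))=\frac{O(N)\cap o(c)}{O(N)\cap o(c')}\subset K_0(\M_N/I(c'))\subset\hZ/o(c').
\end{gathered}
\end{equation}
If $c'$ is infinite, division with remainder shows that $K_0(I(c)/I(c'))$ is divisible.

Given a self-adjoint $a\in\M_N$ with a fixed self-adjoint representative $(a_k)$, let $\#(a,s)\in\hN$ count the eigenvalues of $a_k$ greater than $s$. By Weyl's inequalities, $a$ and $a'$ are unitarily equivalent if and only if
\begin{equation}\label{count}
\#(a,s')\le\#(a',s)\quad\text{and}\quad\#(a',s')\le\#(a,s)\qquad\text{for all real } s<s'.
\end{equation}

\begin{definition}
A \emph{representation} of a compact set $Z\subset\R^d$ is a unital $*$-homomorphism $\va:C(Z)\to\M_N$. We put $\dim\va=N$. Let $\psi$ be another one of the same dimension.
\begin{enumerate}
\item $\va$ is \emph{diagonal} if it is represented by a sequence of direct sums of point evaluations.
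\item $\va\approx_\ve\psi$ if $\max_i\|u\va(z_i)u^*-\psi(z_i)\|\le\ve$ for some unitary $u$.
\item $\va$ and $\psi$ are \emph{equivalent modulo $c$} if $u\va(f)u^*-\psi(f)\in I(c)$ for some unitary $u$ and all $f$.
\item $\va$ and $\psi$ are \emph{isospectral} if $\va(f)$ and $\psi(f)$ are unitarily equivalent in $\M_{rN}$ for each $r\in\N$ and each self-adjoint $f\in M_r(C(Z))$.
\item $\va$ is \emph{carried by} a closed set $W$ \emph{modulo $c$} if $\va(C_0(Z\setminus W))\subset I(c)$. It then induces a map $\va_*:K^0(W)\to\hZ/o(c)$.
\end{enumerate}
\end{definition}

Direct sums and multiples $a\va$, $a\in\hN$, are formed for each $k$ separately. Representations of $W\subset Z$ are also regarded as representations of $Z$.

\begin{lemma}\label{cancel}
\begin{enumerate}
\item Let $\sigma=\bigoplus_{s\in S}m_s\ev_s$ with $S$ finite and $m_s\in\hN$. If $\va\oplus\sigma$ and $\psi\oplus\sigma$ are isospectral, so are $\va$ and $\psi$.
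\item If $\va$ and $\psi$ are isospectral and $\va$ is carried by $W$ modulo $c$, then so is $\psi$, and $\va_*=\psi_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to prove \eqref{count} after shrinking $[s,s']$. We may so assume that this interval misses the finite spectrum of $\sigma(f)$, and then the contributions of $\sigma$ cancel.

(2) The first claim holds because $I(c)$ is an ideal. For the second, extend a projection over $W$ to a self-adjoint matrix $f$ over $Z$, and use the equivalence of $\va(f)$ and $\psi(f)$.
\end{proof}

We shall use two standard devices. The first is the \emph{diagonal principle}. Consider countably many conditions on a sequence $(x_k)$, each of the form ``$x_k\in\Omega_k^m$ for almost all $k$''. If any finitely many of them can be met, then all can: choose $x_k$ to satisfy the longest possible initial segment of the first $k$ conditions. Record representations by their values on a countable dense $\mathbb Q[i]$-$*$-subalgebra, and count dimensions and unitaries among the unknowns. Then being a representation, being isospectral, $\va\approx_\ve\psi$, $a\ll c$ and, by \eqref{ideal}, $x\in I(c)$ are countable families of such conditions.

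The second is \emph{compression}. Let $\va_k:C(Z)\to\C1+\K$ be unital $*$-linear maps, pointwise bounded and asymptotically multiplicative, with $\va_k(f)-f(z)1\in\K$ for a fixed point $z$. By separability there are finite rank projections $P_k$ with
$$\|\va_k(f)-P_k\va_k(f)P_k-f(z)(1-P_k)\|\to0,\qquad f\in C(Z).$$
The maps $P_k\va_k(\cdot)P_k$ define a representation of $Z$. Any larger finite rank projections serve equally well.

\subsection{Two lemmas from $K$-theory}

Let $W$ be a finite complex and $J$ a separable $C^*$-algebra. We use the following theorems.
\begin{itemize}
\item[(K1)] \cite{RS} There is a natural exact sequence
$$0\to\mathrm{Ext}(K^*(W),K_{*+1}(J))\to KK(C(W),J)\to\mathrm{Hom}(K^*(W),K_*(J))\to0.$$
\item[(K2)] (\cite{DE,Li1}; see also \cite[Theorem A]{Sz}.) Let $\va,\psi:C(W)\to M(J\otimes\K)$ be $*$-homomorphisms which agree modulo $J\otimes\K$ and define $0\in KK(C(W),J)$. If $\eta$ is absorbing, there are unitaries $v_m\in1+J\otimes\K$ with $v_m(\va\oplus\eta)(f)v_m^*\to(\psi\oplus\eta)(f)$ for all $f$. By \cite{K}, one may take for $\eta$ a diagonal scalar representation in which the zero map and the evaluations at a dense sequence of points each occur infinitely often.
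\item[(K3)] \cite{DL} If $W$ is connected and $z\in W$, every reduced $K$-homology class of degree $0$ comes from an asymptotic morphism from $C_0(W\setminus\{z\})$ to $\K$. By (K1), so does every homomorphism $K_0(C_0(W\setminus\{z\}))\to\Z$.
\end{itemize}

\begin{lemma}\label{step}
Let $W\subset Z$ be a finite complex and $c'\le c$. Assume that $c'$ is infinite, or that $c'=1$ and $K^1(W)$ is free. Let $\va,\psi$ be representations of $Z$ which are equivalent modulo $c$, are carried by $W$ modulo $c'$, and induce the same map $K^0(W)\to\hZ/o(c')$. Then there is a diagonal representation $\theta$ of $W$ with $\dim\theta\ll c$ such that $\va\oplus\theta$ and $\psi\oplus\theta$ are equivalent modulo $c'$.
\end{lemma}

\begin{proof}
Put $B=\M_N/I(c')$ and $J=I(c)/I(c')$. After a conjugation, $\va$ and $\psi$ give homomorphisms $C(W)\to B$ which agree modulo $J$. For each separable $C^*$-subalgebra $B_0\subset B$ containing their images they define a class in $KK(C(W),J_0)$, where $J_0=J\cap B_0$. These classes are compatible with inclusions. Since $K^*(W)$ is finitely generated, the direct limit over $B_0$ of the sequences (K1) has the outer terms $\mathrm{Ext}(K^*(W),K_{*+1}(J))$ and $\mathrm{Hom}(K^*(W),K_*(J))$. The first vanishes, because $K_1(J)=0$ and either $K_0(J)$ is divisible or $K^1(W)$ is free. The image of our class in the second vanishes by \eqref{K} and $\va_*=\psi_*$. So the class is zero for some $B_0$.

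Let $\ve>0$ be small. By (K2) and approximation there are maps $\chi_1,\dots,\chi_m$, each zero or an evaluation at a point of $W$, and a unitary $v\in1+M_{m+1}(J_0)$ such that
$$\|v\diag(\va,\chi_1,\dots,\chi_m)(f)v^*-\diag(\psi,\chi_1,\dots,\chi_m)(f)\|<\ve,\qquad f=1,z_1,\dots,z_d.$$
The difference lies in $M_{m+1}(J_0)$, so its norm is the same over $B$ as over $M(J_0)$. After another approximation, $v\in1+M_{m+1}(pBp)$, where $p$ is the image of a projection of rank $a\ll c$. Then $\diag(1,p,\dots,p)$ commutes with $v$ and with both diagonal matrices, and we may replace each $\chi_i$ by $\chi_i(\cdot)p$.

Let $\theta$ be the sum of the $a\chi_i$ with $\chi_i\ne0$. The estimate for $f=1$ says that $v$ almost commutes with the projection $\diag(1,\chi_1(1)p,\dots,\chi_m(1)p)$. Its compression to this corner is thus within $O(\ve)$ of a unitary. Lifting that unitary, we obtain $u\in\M_{N+\dim\theta}$ such that each $u(\va\oplus\theta)(z_i)u^*-(\psi\oplus\theta)(z_i)$ is within $O(\ve)$ of $I(c')$. Since $\dim\theta\ll c$ and $\ve$ is arbitrary, the diagonal principle applied to $(\theta,u)$ finishes the proof.
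\end{proof}

\begin{lemma}\label{exist}
Let $W$ be a finite complex, $\chi:K^0(W)\to\Z$ a homomorphism with $\chi[1]=0$, and $c$ infinite. There are representations $\beta,\vartheta$ of $W$, with $\vartheta$ diagonal, such that $\beta_*-\vartheta_*=\chi$ and $\dim\beta=\dim\vartheta\ll c$.
\end{lemma}

\begin{proof}
Choose a point in each component of $W$. Apply (K3) to each component, and compress a sequence of terms of each asymptotic morphism, which we may take to be $*$-linear. The direct sum $\beta$ induces $\chi$ on the reduced $K$-groups of the components. Evaluations at the chosen points vanish on these groups. So, after adding finitely many of them to $\beta$, we can choose a sum $\vartheta$ of them with $\beta_*-\vartheta_*=\chi$. The dimensions agree since $\chi[1]=0$. Finally, repeat the terms of the sequences so often that the dimension of the $k$-th term is at most $\sqrt{c_k}$ for almost all $k$, while the original index still tends to infinity along $\omega$.
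\end{proof}

\subsection{Splitting off point evaluations}

\begin{lemma}\label{split}
Let $Z=Y$ or $Z=Y\times\T$, let $\va,\psi$ be isospectral representations of $Z$ which are injective on $C(Y)$, and let $\ve>0$. There are isospectral representations $\va',\psi'$ of $Z$, a diagonal representation $\sigma$ of $Z$, subcomplexes $Y_1\subset\dots\subset Y_L=Y$ of a triangulation of $Y$, and infinite numbers $c_1\ge\dots\ge c_L$ with the following properties. Here $c_{L+1}=1$ and $Z_j$ is the preimage of $Y_j$ in $Z$.
\begin{enumerate}
\item $\va\approx_\ve\va'\oplus\sigma$ and $\psi\approx_\ve\psi'\oplus\sigma$.
\item $\dim\va'\ll c_1$, and $\va'$ is carried by $Z_j$ modulo $c_{j+1}$ for each $j$.
\item If $\theta_j$ are diagonal representations of $Y_j$ with $\dim\theta_j\ll c_j$, then $\sigma|_{C(Y)}\approx_{3\ve}\theta_1\oplus\dots\oplus\theta_L\oplus\sigma'$ for some diagonal $\sigma'$.
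\end{enumerate}
\end{lemma}

\begin{proof}
Say that a projection $p$ \emph{covers} $U\subset Z$ if $p\va(f)=\va(f)$ whenever $f$ vanishes off $U$. Say that $p$ is \emph{supported in} a closed set $E$ if $\va(f)p=0$ whenever $f$ vanishes on $E$. If $0\le g\le1$ is continuous, equal to $1$ on $U$ and supported in $E$, and if the positive matrices $a_k$ represent $\va(g)$, then
\begin{equation}\label{proj}
p=(1_{(1/2,\infty)}(a_k))_k
\end{equation}
covers $U$ and is supported in $E$. Projections supported in disjoint closed sets are orthogonal. A projection which covers an open set dominates every projection supported in a closed subset of it.

Triangulate $Y$ with simplices of diameter at most $\ve$ and vertices $v_1,\dots,v_L$. Let $f_i$ be the barycentric coordinate of $v_i$, viewed as a function on $Z\subset\R^d$, and let $E_i$ be its support. Let $\rho$ be a retraction of a neighbourhood of $Z$ onto $Z$. Choose $0<\ell\le\ve/4$ such that $\rho$ is defined on $Z^{2\ell}$ and $|\rho(x)-z|\le\ve/4$ for $z\in Z$, $|x-z|\le2\ell$. Put $S=\rho(\ell\Z^d\cap Z^{2\ell})$ and $V_i=E_i^{\ve/2}$. We shall take
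$$\sigma=\bigoplus_{s\in S}m_s\ev_s,\qquad c_i=\sum_{s\in S\cap E_i^\ve}m_s .$$
We first show that for each integer $m\ge2$ there are such a $\sigma$ and isospectral $\va',\psi'$ satisfying (1) and
\begin{equation}\label{finite}
c_i\text{ is infinite},\qquad \rk\va'(f_i)\le 3^dc_i/(m-1),\qquad i=1,\dots,L.
\end{equation}

Put $M=Ldm$ and $w=\ell/(10M)$. For $x\in w\Z^d$ choose a projection $e_x$ which covers $\{z\in Z:|z-x|<2w/3\}$ and is supported in $\{z\in Z:|z-x|\le w\}$. Only finitely many $e_x$ are non-zero. Let $\mu(E)=\sum_{x\in E\cap w\Z^d}\rk e_x$. A partition of unity gives
\begin{equation}\label{upper}
\rk\va(f)\le\mu(E^w)\quad\text{if $f$ is supported in $E$}.
\end{equation}
The $e_x$ with $x$ in one coset of $3w\Z^d$ are orthogonal. Hence
\begin{equation}\label{lower}
\mu(E)\le3^d\rk p\quad\text{if $p$ covers an open set containing $Z\cap E^w$}.
\end{equation}
For $0\le j<M$ let $\Gamma_j$ be the set of points of $\R^d$ with some coordinate in $10wj+\ell\Z$. A point lies in at most $d$ of the sets $\Gamma_j^{4w}$. So, for each $i$, fewer than $dm$ values of $j$ satisfy $m\mu(V_i\cap\Gamma_j^{4w})>\mu(V_i)$. We can therefore choose $\Gamma=\Gamma_j$ such that
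\begin{equation}\label{layer}
(m-1)\mu(V_i\cap\Gamma^{4w})\le\mu(V_i\setminus\Gamma^{4w}),\qquad i=1,\dots,L.
\end{equation}

The components $q$ of $\R^d\setminus\Gamma$ are cubes of side $\ell$. Let $q'$ consist of the points of $Z\cap q$ at distance at least $w$ from $\Gamma$. By \eqref{proj} choose $p_q$ covering $(Z\cap q)\setminus\Gamma^{2w}$ and supported in $q'$. By isospectrality there are projections of the same ranks with the same properties for $\psi$.

Let $g_0:\R\to\R$ be equal to $a\ell$ on $10wj+a\ell+[w,\ell-w]$, $a\in\Z$, and affine in between. Put $G(z)=\rho(g_0(z_1),\dots,g_0(z_d))$. Then $|G(z)-z|\le\ve/4$ on $Z$, and $G$ has a constant value $s_q\in S$ on each non-empty $q'$. Thus $\va(f\circ G)p_q=f(s_q)p_q$. So $f\mapsto\va(f\circ G)$ is the direct sum of $\sigma=\bigoplus_q(\rk p_q)\ev_{s_q}$ and of
$$\va'(f)=(1-p)\va(f\circ G),\qquad p=\sum_qp_q.$$
Likewise $f\mapsto\psi(f\circ G)$ is equivalent to $\psi'\oplus\sigma$. This gives (1), and $\va',\psi'$ are isospectral by Lemma~\ref{cancel}.

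We have $(1-p)\va(f)=0$ if $f$ vanishes on $Z\cap\Gamma^{2w}$. In computing $\va'(f_i)$ we may therefore multiply $f_i\circ G$ by a cut-off function supported in $\Gamma^{3w}$, and \eqref{upper} gives $\rk\va'(f_i)\le\mu(V_i\cap\Gamma^{4w})$. If $q$ meets $V_i$ and $p_q\neq0$, then $s_q\in E_i^\ve$. Applying \eqref{lower} in each such cube, we get $\mu(V_i\setminus\Gamma^{4w})\le3^dc_i$. With \eqref{layer} this proves the inequality in \eqref{finite}. It also gives $\rk\va(f_i)\le\mu(V_i)\le2\cdot3^dc_i$. As $\va(f_i)$ has spectrum $[0,1]$, the number $c_i$ is infinite.

The set $S$ and the functions $f_i$ do not depend on $m$. By the diagonal principle we can thus obtain (1) with $\va',\psi'$ isospectral, $c_i$ infinite and $\va'(f_i)\in I(c_i)$. Renumber the vertices so that $c_1\ge\dots\ge c_L$, and let $Y_j$ be the full subcomplex spanned by $v_1,\dots,v_j$. The ideal $C_0(Z\setminus Z_j)$ is generated by the $f_i$ with $i>j$, and $\sum f_i=1$. This proves (2).

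For (3) choose $s(i)\in S\cap E_i^\ve$ with $|S|\,m_{s(i)}\ge c_i$. Each point occurring in $\theta_j$ is within $\ve$ of a vertex $v_i$ with $i\le j$, hence within $3\ve$ of the image of $s(i)$ in $Y$. Move it there. Since $\dim\theta_j\ll c_j\le c_i$, the total number of points assigned to $s(i)$ is $\ll m_{s(i)}$. So the moved representation is a direct summand of $\sigma|_{C(Y)}$.
\end{proof}

\begin{lemma}\label{unique}
If $\va,\psi$ are injective isospectral representations of $Y$, then $\va\approx_\ve\psi$ for all $\ve>0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{split}. We construct diagonal representations $\theta_j$ of $Y_j$ with $\dim\theta_j\ll c_j$ such that $\va'\oplus\Theta_j$ and $\psi'\oplus\Theta_j$ are equivalent modulo $c_{j+1}$, where $\Theta_j=\theta_1\oplus\dots\oplus\theta_j$. For $j=0$ this holds since $\dim\va'\ll c_1$. The representations $\va'\oplus\Theta_{j-1}$ and $\psi'\oplus\Theta_{j-1}$ are isospectral and carried by $Y_j$ modulo $c_{j+1}$. So Lemmas~\ref{cancel} and~\ref{step} provide $\theta_j$; for $j=L$ we use $K^1(Y)=0$. Now
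$$\va\approx_{4\ve}\va'\oplus\Theta_L\oplus\sigma'\approx_0\psi'\oplus\Theta_L\oplus\sigma'\approx_{4\ve}\psi,$$
and $\ve$ is arbitrary.
\end{proof}

\subsection{Contracting a commuting unitary}

A representation $\Phi$ of $Y\times\T$ is a pair $(\va,u)$, where $\va$ is a representation of $Y$ and $u$ is a unitary commuting with it. Put $\Phi^0=(\va,1)$.

\begin{definition}
Represent $u$ by unitaries $u_k$ and $\va(z_i)$ by matrices $y_{i,k}$. Let
$$e(\Phi)=\inf\ \lim_\omega\ \max_{i,t}\|[u_k(t),y_{i,k}]\|,$$
the infimum being taken over all sequences of continuous unitary paths $u_k(t)$ from $u_k$ to $1$. The lengths of the paths are not restricted.
\end{definition}

Two unitaries at distance $\delta<2$ are joined by a path which stays within $\delta$ of the first. Hence $e(\Phi)$ does not depend on the representatives, and
\begin{equation}\label{e1}
e(\Phi)\le e(\Psi)+4\ve\quad\text{if }\Phi\approx_\ve\Psi,\ \ve<1.
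\end{equation}
Diagonal unitaries can be deformed into each other through diagonal unitaries. Hence
\begin{equation}\label{e2}
e(\Phi\oplus\theta)=e(\Phi\oplus\theta^0)\le e(\Phi)\quad\text{if $\theta$ is diagonal}.
\end{equation}

\begin{proposition}\label{homotopy}
If $\Phi=(\va,u)$ and $\va$ is injective, then $e(\Phi)=0$.
\end{proposition}

\begin{proof}
Let $Z=Y\times\T$. Then $K^1(Z)=\Z^2$, and $K^0(Z)$ is the pull-back of $K^0(Y)$. Let $0<\ve<1/3$. Lemma~\ref{split}, applied to the pair $\Phi,\Phi$, gives $\Phi\approx_\ve\Phi'\oplus\sigma$. By a \emph{block sum} we mean the direct sum of a diagonal representation and finitely many multiples $a\beta$ with $a\in\hN$ and $\dim\beta\ll c_L$.

We claim that there are diagonal representations $\theta_j$ of $Z_j$ with $\dim\theta_j\ll c_j$ such that $\Phi_j=\Phi'\oplus\theta_1\oplus\dots\oplus\theta_j$ is equivalent modulo $c_{j+1}$ to a block sum $B_j$ of representations of $Z_{\max(j,1)}$. For $j=0$ take $B_0=(\dim\Phi')\ev_z$ with $z\in Z_1$.

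Suppose that $\Phi_{j-1}$ and $B_{j-1}$ are given. Both are carried by $Z_j$ modulo $c_{j+1}$, and they are equivalent modulo $c_j$. So $(\Phi_{j-1})_*-(B_{j-1})_*$ maps the finitely generated group $K^0(Z_j)/\Z[1]$ to the torsion free group $o(c_j)/o(c_{j+1})$. It can therefore be written as a finite sum $\sum_la_l\chi_l$, with $0\le a_l\ll c_j$ and with $\chi_l:K^0(Z_j)\to\Z$ vanishing at $[1]$. The numbers $\lfloor c_j/(a_l+1)\rfloor$ are infinite. So Lemma~\ref{exist} gives representations $\beta_l,\vartheta_l$ of $Z_j$ for $\chi_l$ with $\dim\beta_l\ll c_L$ and $a_l\dim\beta_l\ll c_j$. Then
$$\Phi_{j-1}\oplus\bigoplus_la_l\vartheta_l\qquad\text{and}\qquad B_{j-1}\oplus\bigoplus_la_l\beta_l$$
satisfy the hypotheses of Lemma~\ref{step} with $W=Z_j$, $c=c_j$ and $c'=c_{j+1}$. Adding to both the diagonal representation given by that lemma, we obtain $\Phi_j$ and $B_j$. This proves the claim. In particular $\Phi_L\approx_0B_L$.

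Let $\beta$ be one of the finitely many blocks of $B_L$. Since $\beta$ and $\beta^0$ agree on $C(Y)$, they induce the same map $K^0(Z)\to\hZ$. Lemma~\ref{step} with $c=c_L$ and $c'=1$ gives a diagonal $\vartheta$ with $\dim\vartheta\ll c_L$ and $\beta\oplus\vartheta\approx_0\beta^0\oplus\vartheta$. Taking a direct sum, we may use one $\vartheta$ for all blocks. By \eqref{e2},
$$e(\beta\oplus\vartheta^0)=e(\beta\oplus\vartheta)=e(\beta^0\oplus\vartheta)=0 .$$

It follows that $e(B_L\oplus\vartheta^0)=0$. Indeed, for fixed $k$ there are only finitely many copies of the blocks. We contract their unitaries one at a time, each together with the summand $\vartheta^0$, whose unitary is $1$ before and after each contraction. At every moment the commutators are block diagonal, so their norm is a maximum over the blocks and the errors do not add up. The diagonal part of $B_L$ is dealt with by \eqref{e2}.

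Now include $\vartheta$ in $\theta_L$. We have $e(\Phi'\oplus\theta_1^0\oplus\dots\oplus\theta_L^0)=0$. By Lemma~\ref{split}(3), \eqref{e1} and \eqref{e2}, we get $e(\Phi'\oplus\sigma)=e(\Phi'\oplus\sigma^0)\le12\ve$. Hence $e(\Phi)\le16\ve$.
\end{proof}

\section{The $C^*$-algebras $D_\tau$}

\subsection{Eigenvalues and indices}

An almost homomorphism induces a $*$-homomorphism from $C_0(X)$ to $\F_n/C_0(\R^*,\K)$, and $D_\tau$ depends only on that. By the lifting theorem of \cite{CE} we may and do assume that $\tau$ is a completely positive linear contraction. None of the conditions below depends on the choice of the lifting. We extend $\tau_\la$ to $C(Y)$ by $\tau_\la(1)=1$, and entrywise to matrices. Homeomorphisms of $X$ are extended to $Y$.

Let $m\in M_r(\C)$ be self-adjoint and let $a,a'$ be self-adjoint compact perturbations of $m\otimes1$. Put
$$d_U(a,a')=\inf\{\|vav^*-a'\|:\ v\text{ unitary},\ v-1\text{ compact}\}.$$
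If $s$ is not an eigenvalue of $m$, put
$$\NN(a,s)=[1_{(s,\infty)}(a)]-[1_{(s,\infty)}(m\otimes1)]\in K_0(\K)=\Z .$$
For compact $a$ and $s>0$ this is the number of eigenvalues greater than $s$. By the min-max principle, if $[s,s+\ve]$ contains no eigenvalue of $m$, then
\begin{equation}\label{minmax}
d_U(a,a')<\ve\quad\Longrightarrow\quad\NN(a,s+\ve)\le\NN(a',s).
\end{equation}

Fix a Bott projection $b$ over $Y$, so that $[b]-[b(\infty)]$ generates $K_0(C_0(X))$. For small $\la\neq0$ the spectrum of $\tau_\la(b)$ misses $1/2$. So $\NN(\tau_\la(b),1/2)$ is locally constant there.

\begin{definition}
The \emph{index} $\ind_\pm\tau$ is the value of $\NN(\tau_\la(b),1/2)$ for small $\pm\la>0$.

A \emph{change of parameter} is a homeomorphism $\gamma$ of $\R$ with $\gamma(0)=0$. Given such a $\gamma$ and a Radon measure $\mu$ on $X$, we say that $\tau$ satisfies the \emph{Weyl law} $(\gamma,\mu)$ if
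$$\lim_{\la\to0}|\gamma(\la)|^n\NN(\tau_\la(h),s)=\mu\{h>s\}$$
for all $0\le h\in C_c(X)$ and all $s>0$ with $\mu\{h=s\}=0$.
\end{definition}

By \eqref{minmax}, the indices and the Weyl law pass from $\tau$ to $\tau'$ if $d_U(\tau_\la(h),\tau'_\la(h))\to0$ for all self-adjoint matrices $h$. A Weyl law whose measure has support $X$ implies that $\tau$ is faithful.

Let $\alpha$ be a homeomorphism of $X$ and $\gamma$ a change of parameter. The almost homomorphism $h\mapsto\tau_{\gamma(\la)}(h\circ\alpha)$, $\la\neq0$, defines an algebra isomorphic to $D_\tau$. Its indices are those of $\tau$ multiplied by $\deg\alpha$, and interchanged if $\gamma$ is decreasing.

\subsection{The isomorphism problem}

\begin{theorem}\label{class}
Let $\tau,\tau'$ be almost homomorphisms, with $\tau$ faithful. For a homeomorphism $\alpha$ of $X$ and a change of parameter $\gamma$ the following are equivalent.
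\begin{enumerate}
\item There are an isomorphism $\Psi:D_\tau\to D_{\tau'}$ and unitaries $U_\la$, $\la\in\R^*$, such that $\Psi(F)(0)=F(0)\circ\alpha$ and $\Psi(F)(\la)=U_\la F(\gamma(\la))U_\la^*$ for all $F$.
\item For every $r$ and every self-adjoint $h\in M_r(C(Y))$,
$$\lim_{\la\to0}d_U\big(\tau_{\gamma(\la)}(h),\tau'_\la(h\circ\alpha)\big)=0.$$
\item There is a norm continuous map $w:\R^*\to\U$ such that for all $h\in C_0(X)$
$$\lim_{\la\to0}\|w_\la\tau_{\gamma(\la)}(h)w_\la^*-\tau'_\la(h\circ\alpha)\|=0.$$
\end{enumerate}
Every isomorphism $D_\tau\to D_{\tau'}$ has the form {\rm(1)}. Hence $D_\tau\simeq D_{\tau'}$ if and only if {\rm(2)} holds for some $\alpha$ and $\gamma$.
\end{theorem}

\begin{proof}
An isomorphism $\Psi$ preserves $C_0(\R^*,\K)$, the common kernel of the characters. It therefore induces homeomorphisms $\alpha$ of $X$ and $\gamma$ of $\R^*$ for which the formulas in (1) hold. Suppose that $\gamma(\la)\to0$ as $\la\to+\infty$ or as $\la\to-\infty$. Then $\|\Psi(F)(\la)\|\to\|F(0)\|$ by faithfulness, which is impossible for $F(0)\neq0$. Since $\gamma$ permutes the four ends of $\R^*$, it extends to a change of parameter.

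For the equivalences we replace $\tau_\la(h)$ by $\tau_{\gamma(\la)}(h\circ\alpha^{-1})$, and so assume that $\alpha$ and $\gamma$ are the identity. If (3) holds, conjugation by $w_\la$ gives (1). If (1) holds, the choice $F=\tau(h)$ gives $\|U_\la\tau_\la(h)U_\la^*-\tau'_\la(h)\|\to0$. On finitely many compact operators, conjugation by $U_\la$ is a norm limit of conjugations by elements of $\U$. This proves (2).

Assume (2). We construct $w_\la$ for $0<\la\le1$ and keep it constant for $\la\ge1$. Negative $\la$ are treated in the same way. Choose $1=\la_1>\la_2>\dots\to0$ such that the oscillations of $\tau_\la(z_i)$ and $\tau'_\la(z_i)$ on $[\la_{k+1},\la_k]$ tend to $0$.

We claim that there are $w_k\in\U$ with $\|w_k\tau_{\la_k}(z_i)w_k^*-\tau'_{\la_k}(z_i)\|\to0$ for all $i$. Otherwise pass to a subsequence along which the best possible error is bounded below. Compress $\tau_{\la_k}$ and $\tau'_{\la_k}$ by the same projections $P_k$ to representations $\va,\psi$ of $Y$. For each $h$ in a countable dense set of self-adjoint matrices of each size, (2) gives asymptotically intertwining unitaries $v_k$. Take $P_k$ so large that all the sequences $v_k-1$ lie asymptotically in the corners defined by $P_k$. Then $\va$ and $\psi$ are isospectral. They are injective, because $\tau$ is faithful and $C_0(X)$ is an essential ideal of $C(Y)$. The unitaries of Lemma~\ref{unique}, extended by $1-P_k$, give a contradiction.

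The unitaries $u_k=w_k^*w_{k+1}$ satisfy $\|[u_k,\tau_{\la_k}(z_i)]\|\to0$. We claim that there are paths $u_k(t)$ in $\U$ from $1$ to $u_k$ with
$$\max_{i,t}\|[u_k(t),\tau_{\la_k}(z_i)]\|\to0.$$
Otherwise pass again to a subsequence along which the best possible value is bounded below. Compress by projections $P_k$ so large that $u_k$ is asymptotically a unitary of the corner plus $1-P_k$. We obtain a representation $(\va,u)$ of $Y\times\T$ with $\va$ injective. The paths of Proposition~\ref{homotopy}, extended by $1-P_k$, give a contradiction.

On $[\la_{k+1},\la_k]$ let $w_\la$ run through the path $w_ku_k(t)$, from $w_k$ at $\la_k$ to $w_{k+1}$ at $\la_{k+1}$. Then $w$ is continuous and the limit in (3) is $0$ for $h=z_i$. The functions for which it is $0$ form a unital $C^*$-subalgebra of $C(Y)$, and (3) follows.
\end{proof}

\begin{remark}\label{plane}
For $n=1$ it suffices in (2) to take real $h\in C_0(X)$ and to require that the two sides have the same indices. Indeed, in the definition of isospectrality take only $r=1$, and add the equality of the maps $K^0(Y)\to\hZ$. Lemma~\ref{split} for $Z=Y$ holds for this notion with the same proof. If $W$ is a proper subcomplex of $S^2$, then $K^0(W)$ is generated by the characteristic functions of the components. So the proof of Lemma~\ref{unique} uses only scalar functions for $j<L$, and only the map on $K^0(Y)$ for $j=L$. For $n\ge2$ see Example~\ref{matrices}.
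\end{remark}

\subsection{The Weyl law and the Heisenberg property}

\begin{proposition}\label{weyl}
Suppose that $\tau$ and $\tau'$ have the same indices and satisfy the same Weyl law $(\gamma,\mu)$, where $\mu$ has support $X$. Then $d_U(\tau_\la(h),\tau'_\la(h))\to0$ for every self-adjoint $h\in M_r(C(Y))$. In particular $D_\tau\simeq D_{\tau'}$.
\end{proposition}

\begin{proof}
Let $\la_k\to0$ with constant sign, and put $t_k=|\gamma(\la_k)|^n$. Compress $\tau_{\la_k}$ and $\tau'_{\la_k}$ by the same projections to representations $\va,\psi$ of $Y$. It suffices to prove that these are isospectral. They induce the same map on $K^0(Y)=\Z[1]\oplus\Z[b]$.

If $x\in\M_N$ has a bounded representative with $t_k\rk x_k$ bounded, then $T(x)=\lim_\omega t_k\Tr x_k$ does not depend on the choice of such a representative. Let $U\subset X$ be open and relatively compact. By \eqref{proj} and the Weyl law, $U$ is covered by a projection $(p_k)$ with $t_k\rk p_k$ bounded. If $h\ge0$ vanishes off $U$, represent $\va(h)$ by positive matrices $x_k=p_kx_kp_k$. By \eqref{minmax} they obey the Weyl law along $\omega$. The functions $s\mapsto t_k\NN(x_k,s)$ are monotone and uniformly bounded, and their integrals over $(0,\infty)$ are $t_k\Tr x_k$. Hence $T(\va(h))=\int h\,d\mu$. By linearity this holds on $C_c(X)$, and the same is true of $\psi$.

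By density it is enough to consider a self-adjoint $f\in M_r(C(Y))$ which equals $m=f(\infty)$ off such a set $U$. Represent $a=\va(f)$ by self-adjoint matrices $a_k$ with $a_k-m\otimes1$ in the corner of $1\otimes p_k$. For a continuous function $g$, the matrices $g(a_k)-g(m)\otimes1$ lie in the same corner and represent $\va(g(f)-g(m))$. Therefore
\begin{equation}\label{trace}
\lim_\omega t_k\Tr\big(g(a_k)-g(m)\otimes1\big)=\int_X\Tr\big(g(f)-g(m)\big)\,d\mu .
\end{equation}
Choose $a'_k$ for $a'=\psi(f)$ in the same way. We check \eqref{count}. After shrinking $[s,s']$ we may assume that it contains no eigenvalue of $m$.

Suppose that some $t\in(s,s')$ is not in the spectrum of $f$. Then $e=1_{(t,\infty)}(f)$ is a projection over $Y$, and
$$\#(a,s')\le\rk\va(e)=\rk\psi(e)\le\#(a',s).$$
Otherwise choose continuous functions with $1_{(s',\infty)}\le g_1\le g_2\le1_{(s,\infty)}$ and $g_1\neq g_2$. Then $g_1(m)=g_2(m)$, while $g_2(f)-g_1(f)$ is positive and non-zero. Since $\mu$ has support $X$, \eqref{trace} gives $\Tr g_1(a_k)<\Tr g_2(a'_k)$ for almost all $k$. So again $\#(a,s')\le\#(a',s)$. The other inequality follows by symmetry.
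\end{proof}

We now recall the map $\nu$ of \cite{LT}. Let $\eta$ be a Schwartz function on $\R^n$ with $\|\eta\|_2=1$. For $u=(x,y)\in X$ let $P_{\la,u}$ be the projection onto the vector
$$\eta_{\la,u}(s)=|\la|^{n/4}e^{2\pi ix\cdot s}\eta\big(|\la|^{1/2}(s+y/\la)\big),$$
and put $\nu_\la(h)=|\la|^{-n}\int_Xh(u)P_{\la,u}\,du$. By \cite[Proposition 2.14, Theorem 2.16]{LT}, $\nu$ is a faithful almost homomorphism, $D_\nu\simeq C^*(H_n)$, and
\begin{equation}\label{coherent}
\lim_{\la\to0}\|\nu_\la(h)\eta_{\la,u}-h(u)\eta_{\la,u}\|_2=0,\qquad u\in X.
\end{equation}
The next lemma is classical in substance (for the indices see \cite{V,ENN}). We include the short proof.

\begin{lemma}\label{nu}
The map $\nu$ satisfies the Weyl law with $\gamma(\la)=\la$ and Lebesgue measure. Moreover $\ind_+\nu=\pm1$ and $\ind_-\nu=(-1)^n\ind_+\nu$.
\end{lemma}

\begin{proof}
For $0\le h\in C_c(X)$ and $j\ge0$, \eqref{coherent} and dominated convergence give
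$$|\la|^n\Tr\nu_\la(h)^{j+1}=\int_Xh(u)\langle\nu_\la(h)^j\eta_{\la,u},\eta_{\la,u}\rangle\,du\to\int_Xh^{j+1}du.$$
So the measures $|\la|^n\sum_tt\delta_t$, summed over the eigenvalues $t$ of $\nu_\la(h)$, converge weakly on $[0,\|h\|]$ to the image of $h\,du$ under $h$. Integrating $t^{-1}1_{(s,\infty)}(t)$ gives the Weyl law.

We have $\nu_{-\la}(h)=\nu_\la(h\circ R)$, where $R(x,y)=(x,-y)$ has degree $(-1)^n$. This gives the relation between the indices. By Connes' Thom isomorphism \cite{C}, $K_1(C^*(H_n))=\Z$. Since $K_1(C_0(X))=0$, this group is the cokernel of the exponential map
$$\Z=K_0(C_0(X))\to K_1(C_0(\R^*,\K))=K_0(\K)\oplus K_0(\K).$$
To compute this map, lift $b$ to $b(\infty)+g(\la)(e_\la-b(\infty))$, where $e_\la=1_{(1/2,\infty)}(\nu_\la(b))$ and $g$ is a cut-off function with small support, equal to $1$ near $0$. On each of the two intervals where $g$ varies, $e_\la$ is homotopic to a constant. So the image of the generator is $(\ind_+\nu,\ind_-\nu)$, up to the signs of the entries. The entries have the same absolute value, and the cokernel is $\Z$ only if this value is $1$.
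\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $n\geq1$ and let $\tau$ be an almost homomorphism. Then $D_\tau\simeq C^*(H_n)$ if and only if
\begin{enumerate}
\item $\ind_+\tau=\pm1$ and $\ind_-\tau=(-1)^n\ind_+\tau$;
\item $\tau$ satisfies a Weyl law $(\gamma,\mu)$ in which $\mu$ has no atoms, has support $X$, and $\mu(X)=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions hold for $\nu$ by Lemma~\ref{nu}. They are preserved by homeomorphisms of $X$ and by changes of parameter. By Theorem~\ref{class} and \eqref{minmax} they hold for every $\tau$ with $D_\tau\simeq D_\nu$.

Conversely, assume (1) and (2). We use the Oxtoby--Ulam theorem \cite{OU} in its version for non-compact manifolds \cite{BE}. On $\R^d$, $d\ge2$, which has one end, it says that any two non-atomic Radon measures of full support and infinite mass are mapped to each other by a homeomorphism. Let $\alpha$ map $\mu$ to Lebesgue measure, and put
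$$\tau'_\la(h)=\tau_{\gamma^{-1}(\la)}(h\circ\alpha),\qquad\la\neq0.$$
Then $D_{\tau'}\simeq D_\tau$, and $\tau'$ satisfies (1) and the same Weyl law as $\nu$. Composing $\alpha$ with a reflection if necessary, we get $\ind_+\tau'=\ind_+\nu$. By (1), also $\ind_-\tau'=\ind_-\nu$. Proposition~\ref{weyl} now gives $D_{\tau'}\simeq D_\nu\simeq C^*(H_n)$.
\end{proof}

\begin{corollary}
A homeomorphism $\alpha$ of the space of characters is induced by an automorphism of $C^*(H_n)$ if and only if it multiplies Lebesgue measure by a constant and, when $n$ is even, preserves orientation.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{class} with $\tau=\tau'=\nu$. If its condition (2) holds, comparison of the Weyl laws shows that $|\gamma(\la)/\la|^n$ tends to some $c>0$ and that $du=c\,\alpha_*(du)$. Comparison of the indices gives $\deg\alpha\in\{1,(-1)^n\}$. Conversely, for such an $\alpha$ put $\gamma(\la)=(\deg\alpha)c^{1/n}\la$. Then $\nu_{\gamma(\la)}(h)$ and $\nu_\la(h\circ\alpha)$ have the same indices and the same Weyl law, and Proposition~\ref{weyl} applies.
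\end{proof}

In the examples only small $\la\neq0$ matter; the fields are cut off for large $|\la|$.

\begin{example}
Neither condition of Theorem~\ref{main} implies the other, even for faithful $\tau$. Let $\zeta_\la(h)$ be the diagonal operator with entries $h(|\la|^{1/2}j)$, $j\in\Z^{2n}$, as in \cite[Example 2.23]{LT}. It satisfies the same Weyl law as $\nu$, and its indices are $0$.

For $t\ge1$ let $\alpha_t$ multiply the first coordinate by $t$ where it is positive, and be the identity elsewhere. Put $\tau^t_\la(h)=\nu_\la(h)$ for $\la<0$ and $\tau^t_\la(h)=\nu_\la(h\circ\alpha_t)$ for $\la>0$. This map is faithful and has the indices of $\nu$. It satisfies a Weyl law on each side of $0$, and the density of one of the two measures with respect to the other takes the values $1$ and $1/t$. By Theorem~\ref{class}, an isomorphism preserves this pair of measures up to a common homeomorphism, constant factors and their order. So $t$, the ratio of the two values of the density, is an invariant. The algebras $D_{\tau^t}$, $t\ge1$, are thus pairwise non-isomorphic.
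\end{example}

\begin{example}\label{matrices}
For $n\ge2$, scalar functions and indices do not determine $D_\tau$. Let $\kappa$ be either $\nu$ or $\zeta$ for the plane $\R^2$. For $h\in C_0(X)$ and $t\ge0$ put $h_t(x,y)=h(x,y,t,0,\dots,0)$, and define
$$\tau^\kappa_\la(h)=\nu_\la(h)\oplus\bigoplus_{j\ge1}\kappa_\la(h_{t_j}),\qquad t_j=\max(0,\,j-|\la|^{-n-1}).$$
The $h_t$ form a relatively compact set and tend to $0$ as $t\to\infty$, so these are faithful almost homomorphisms. They have the indices of $\nu$, since the added summand factors through the contractible algebra $C_0(\R^2\times[0,\infty))$. For $r=1$ the proof of Proposition~\ref{weyl} does not use the indices, because $0$ and $1$ are the only scalar projections. Applying it in the plane, we get $d_U(\tau^\nu_\la(h),\tau^\zeta_\la(h))\to0$ for all real $h\in C_0(X)$.

Suppose that $\alpha,\gamma$ satisfy Theorem~\ref{class}(2) for $\tau=\tau^\nu$ and $\tau'=\tau^\zeta$. Let $\Pi=\R^2\times\{0\}$. There are $\lfloor|\la|^{-n-1}\rfloor$ indices $j$ with $t_j=0$, and a bounded number with $t_j$ in a given interval $(0,T]$. So for $0\le h\in C_c(X)$ and $0<s<\|h\|$, the number $\NN(\tau^\kappa_\la(h),s)$ has order $|\la|^{-n}$ if $h$ vanishes on $\Pi$, and order $|\la|^{-n-2}$ if $h>s$ somewhere on $\Pi$. A non-zero $h$ vanishing on $\Pi\cup\alpha(\Pi)$ shows that $|\gamma(\la)|$ has order $|\la|$. Functions vanishing on $\Pi$ then show that $\alpha(\Pi)\subset\Pi$.

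Let $f$ be a self-adjoint matrix function, constant outside a compact set, whose restriction to $\Pi$ is a Bott projection of the plane. Let $0<s<1$. In $\NN(\tau_{\gamma(\la)}(f),s)$ the summands with $t_j=0$ all contribute the same number $\pm1$ for small $\la$. In $\NN(\tau'_\la(f\circ\alpha),s)$ they contribute $0$, because $f\circ\alpha$ is a projection of constant rank on $\Pi$. In both cases the remaining summands contribute $O(|\la|^{-n})$, by complete positivity and the min-max principle. So the first number has absolute value of order $|\la|^{-n-1}$ and the second is $O(|\la|^{-n})$. This contradicts \eqref{minmax}. Hence $D_{\tau^\nu}\not\simeq D_{\tau^\zeta}$.
\end{example}

\end{document}
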